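\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{block}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\tilde X}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Han}{\mathbb{H}_{\mathrm{an}}}
\newcommand{\Htop}{\mathbb{H}_{\mathrm{top}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
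\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}

\title{The analytic lattice cohomology of equisingular families of
surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analytic lattice cohomology of a normal surface singularity with rational
homology sphere link is a graded $\Z[U]$-module whose Euler characteristic is
the geometric genus. \'Agoston and N\'emethi, who introduced it, conjectured
that it is unchanged by deformations with constant geometric genus.
N\'emethi and Schefler proved constancy for Newton nondegenerate families with
a fixed diagram, and they also found deformations which change the module.
We settle the equisingular case of the problem, in the negative.
The module can change in a Whitney equisingular family of hypersurfaces in
$\C^3$, and its lowest degree, the analogue of the Heegaard--Floer
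$d$-invariant, can jump by an arbitrarily large amount.
Each member of our families carries a configuration of points in the
projective plane. We show that the minima of the topological and the analytic
weight functions differ by exactly a superabundance of this configuration.
In some of the families, the module also counts the lines through any given
number $m\geq3$ of the points. This gives a jump already in multiplicity six.
We also show that the natural map from analytic to topological lattice
cohomology can have a kernel for a Newton nondegenerate singularity, where the
two Euler characteristics are known to agree.
\end{abstract}

\section{Introduction}

This paper asks whether the analytic lattice cohomology of a hypersurface
singularity in $\C^3$ stays constant when the singularity is deformed without
changing its topology. We show that it does not. The precise statements are
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

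\subsection{Content}

Section~\ref{s:general} collects the definitions and the known results that we
use. It ends with an account of the deformation conjecture, our results, and a
plan of the proof.

In Section~\ref{s:minima} we match the local minima of the analytic weight
function of a Gorenstein singularity with the annihilator ideals of an Artin
algebra, the local ring modulo its conductor.

In Section~\ref{s:family} we build the families, compute their conductors and
prove that they are equisingular.

In Section~\ref{s:compute} we combine these two steps to determine the lowest
degree of the module and, in one series of families, the kernel of $U$.

Section~\ref{s:newton} treats the Newton nondegenerate example.

\subsection{Notation}

The space of forms of degree $j$ in $x,y,z$ is $R_j$, and $\varphi_j\in R_j$ is
the part of degree $j$ of a power series $\varphi$. Maximal ideals are written
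$\fm$. For a finite set $Q\subset\PP^2$ and $j\geq0$, let $H_Q(j)$ be the
codimension in $R_j$ of the space of forms vanishing on $Q$. The
\emph{superabundance} of $Q$ in degree $j$ is
\[
  \sigma_j(Q) = |Q| - H_Q(j) = h^1(\PP^2,\mathcal{I}_Q(j)).
\]
A \emph{$j$-flat} of a finite set $P\subset\PP^2$ is a subset of the form
$P\cap\{\varphi=0\}$ with $0\neq\varphi\in R_j$.

\section{Background and statement of results} \label{s:general}

In this section $(X,0)$ is a normal Gorenstein surface singularity with local
ring $\O=\O_{X,0}$ and link $M$.

\subsection{Resolutions and the conductor}

\begin{block}
Fix a good resolution $\X\to X$ with exceptional curve $E=\cup_v E_v$. We have
$b_1(M)=b_1(E)$, so $M$ is a rational homology sphere exactly when $E$ is a
tree of rational curves. Let $L$ be the lattice of cycles $l=\sum_v l_vE_v$,
with its intersection form and its coefficientwise order. For $l\in L$ put
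\[
  \F(l)=\{\varphi\in\O \mid \ord_v\varphi\geq l_v \text{ for all } v\},
\]
where $\ord_v$ is the order of vanishing along $E_v$. Let $\omega$ be a nowhere
vanishing holomorphic two form on $X\setminus\{0\}$, and write its divisor on
$\X$ as $-Z_K$.
\end{block}

\begin{definition}
The \emph{conductor} of $(X,0)$ is the ideal $\fc=\F(Z_K)$. It consists of the
functions $\varphi$ for which $\varphi\omega$ is holomorphic on $\X$.
\end{definition}

\begin{prop}[Laufer \cite{Lrat}, see also {\cite[\S4.1]{AN2}}]\label{prop:dual}
The geometric genus is $p_g=\dim\O/\fc$, and for every cycle $l\geq0$ we have
$h^1(\O_l)=\dim\F(Z_K-l)/\fc$. \qed
\end{prop}

In particular, $\fc=\O$ if $p_g=0$, and $\fc=\fm$ if $p_g=1$.

\subsection{Milnor numbers and equisingularity}

For an isolated singularity in $\C^3$, the sequence $\mu^*$ records the Milnor
number $\mu$, the Milnor number of a general plane section, and the
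multiplicity.

\begin{prop}[Teissier \cite{Tei}] \label{prop:teissier}
A one parameter family of isolated hypersurface singularities with constant
$\mu^*$ satisfies the Whitney conditions along the parameter axis. Its embedded
topological type is therefore constant. \qed
\end{prop}

\begin{prop}[Laufer \cite{Lmu}] \label{prop:laufer}
For a hypersurface germ $(X,0)\subset(\C^3,0)$ with at most an isolated
singularity, we have $1+\mu=12p_g+Z_K^2+\chi_{\mathrm{top}}(E)$, where
$\chi_{\mathrm{top}}$ is the topological Euler characteristic. \qed
\end{prop}

\begin{block} \label{bl:E13}
Give $\zeta,s,\xi$ the weights $15,10,4$. A germ defined by
\[
  \zeta^2+\alpha s\xi^5+\beta s^3+(\text{terms of weight}>30),
  \qquad \alpha\beta\neq0,
\]
is of Arnold's type $E_{13}$. It has $\mu=13$ and $p_g=1$, and the exceptional
curve of a good resolution is a tree of rational curves \cite{AGV,Lell}.
\end{block}

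\subsection{Two lattice cohomologies}

From now on $M$ is a rational homology sphere. We consider only the summands
which belong to the canonical $\mathrm{spin}^c$ structure.

\begin{block}
The positive orthant of $L\otimes\R$ is a cubical complex with vertex set
$L_{\geq0}$. For a function $w\colon L_{\geq0}\to\Z$, let $S_n(w)$ be the union
of the cubes on whose vertices $w\leq n$. Set
\[
  \mathbb{H}^q(w)=\bigoplus_{n\in\Z}H^q(S_n(w),\Z).
\]
The summand indexed by $n$ has degree $2n$, and $U$ acts by restriction from
$S_n(w)$ to $S_{n-1}(w)$. The lowest degree in which $\mathbb{H}^0(w)$ is
nonzero is thus $2\min w$.
\end{block}

\begin{definition}[\cite{Nlat,AN}]
The \emph{topological} and the \emph{analytic lattice cohomology} are
$\Htop^*=\mathbb{H}^*(\chi)$ and $\Han^*=\mathbb{H}^*(w)$, where
\[
  \chi(l)=-\frac{(l,l-Z_K)}{2},\qquad w(l)=\dim\O/\F(l)-h^1(\O_l).
\]
The letter $w$ denotes this analytic weight function in the rest of the paper.
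\end{definition}

\begin{block} \label{bl:two}
The module $\Htop^*$, and hence $\min\chi$, depends only on $M$ \cite{Nlat}.
Its normalized Euler characteristic is the normalized Seiberg--Witten invariant
\cite{NSW}. The module $\Han^*$ is independent of the resolution, and its
normalized Euler characteristic is $p_g$ \cite{AN}.
By Proposition~\ref{prop:dual},
\begin{equation} \label{eq:w}
  w(l)=\dim\O/\F(l)+\dim\O/\F(Z_K-l)-p_g .
\end{equation}
Since $\chi(l)=h^0(\O_l)-h^1(\O_l)$, we also have
\begin{equation} \label{eq:defect}
  \chi(l)-w(l)=\dim\coker\big(\O\to H^0(\O_l)\big)\geq0 .
\end{equation}
Hence $S_n(\chi)\subset S_n(w)$, and restriction defines the
\emph{comparison map} $\Han^*\to\Htop^*$ of \cite{AN}.
\end{block}

\subsection{The deformation conjecture}

\begin{block}
\'Agoston and N\'emethi conjectured in \cite{AN} that $\Han^*$ is constant
along flat deformations of normal surface singularities with constant $p_g$.
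The following results bear on this.
\begin{enumerate}[(i)]
\item
The analogous module for a plane curve singularity depends only on the
embedded topological type \cite{AN3}. For irreducible curves it even determines
this type, by a theorem of Kubasch and Schefler \cite{KS}.
\item
For weighted homogeneous hypersurfaces, $\Han^*$ can be read from the spectrum
\cite{AN2}.
\item
N\'emethi and Schefler \cite{NS} proved that for a Newton nondegenerate
hypersurface the module depends only on the Newton diagram. It is therefore
constant in the corresponding equisingular families. It is also constant along
the Gorenstein deformations which they call conductor ideal constant.
\item
The same paper presents deformations which do not preserve the module.
\end{enumerate}
To our knowledge, it was not known whether the module can change in a family of
hypersurfaces with constant embedded topological type. This is the question we
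answer.
\end{block}

\subsection{Statement of results} \label{ss:results}

Fix integers $k\geq3$ and $r\geq1$ with $5r\leq k+2$, and distinct numbers
$a_1,\dots,a_k\in\C$. The lines $C_i=\{y=a_ix\}\subset\PP^2$ pass through
$o=(0:0:1)$. A \emph{configuration} is a set $P$ of $rk$ points, with $r$ of
them on each $C_i\setminus\{o\}$.

\begin{thm} \label{thm:main}
There are a nonempty Zariski open set $T\subset\C^{rk+2}$, a polynomial family
$f_\tau\in\C[x,y,z]$, $\tau\in T$, and a surjection $\tau\mapsto P_\tau$ from
$T$ to the set of configurations, such that the germs $X_\tau=\{f_\tau=0\}$ at
the origin have the following properties.
\begin{enumerate}[\bf I.]
\item
Each $X_\tau$ is an isolated singularity of multiplicity $2k$ whose link is a
rational homology sphere, and
\[
  p_g=\binom{2k}{3}+rk,\qquad \mu=8k^3-6k^2+2k+8rk .
\]
The sequence $\mu^*$ is constant on $T$.
\item
For every $\tau\in T$ we have $\min\chi=-k(k-1)^2$ and
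\[
  \min w=\min\chi-\sigma_{k-1}(P_\tau).
\]
The number $\sigma_{k-1}(P_\tau)$ vanishes on a dense Zariski open subset of
$T$, and it takes each of the values $0,1,\dots,\binom r2$ on $T$.
\item
Let $r=1$. The kernel of $U$ on $\Han^0(X_\tau)$ has a homogeneous basis
consisting of $2^k$ elements of degree $2\min\chi$ and, for each
$0\leq j\leq k-2$ and each $j$-flat $Q$ of $P_\tau$, two elements of degree
\[
  2\big(\min\chi+k(k-1-j)^2-\sigma_j(Q)\big).
\]
In particular, for each $m\geq3$, the module determines the number of lines
which contain exactly $m$ points of $P_\tau$.
\end{enumerate}
\end{thm}
\begin{proof}
The three parts are Theorems~\ref{thm:equi}, \ref{thm:min} and \ref{thm:ker}.
\end{proof}

\begin{cor} \label{cor:main}
Analytic lattice cohomology is not constant in Whitney equisingular,
$p_g$-constant families of hypersurface singularities with rational homology
sphere links. More precisely:
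\begin{enumerate}[(i)]
\item
For every $m\geq1$ there is such a family over a disc in which $\min w$ is
smaller by exactly $m$ on the central fiber than on every other fiber. The
kernel of the comparison map of the central fiber has rank at least $m$.
\item
There is such a family over a disc with central fiber
\[
  (y^3-x^2y)^2+z^7+x^2z^5+x^9=0,
\]
in which the kernel of $U$ on $\Han^0$ has rank $20$ on the central fiber and
rank $24$ on every other fiber. Here $\mu=192$ and $p_g=23$.
\end{enumerate}
\end{cor}

The corollary is proved in Subsection~\ref{ss:cor}. For Newton nondegenerate
hypersurfaces with rational homology sphere link, Sigur\dh sson \cite{Sig}
showed that $p_g$ equals the normalized Seiberg--Witten invariant. Thus
$\Han^*$ and $\Htop^*$ have the same Euler characteristic in that case. The
comparison map still need not be an isomorphism.

\begin{thm} \label{thm:newton}
The polynomial $z^3+x^4y^4+x^{13}+y^{13}$ is Newton nondegenerate and defines a
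singularity with rational homology sphere link, whose comparison map
$\Han^0\to\Htop^0$ is not injective.
\end{thm}

\begin{block}
The plan for Theorem~\ref{thm:main} is as follows. The tangent cone of $X_\tau$
is the cone over $C=\cup_iC_i$, counted twice. We choose the higher terms so
that the blow-up of the origin has an $E_{13}$ singularity at each point of
$P_\tau$, and only rational singularities elsewhere. The Milnor number depends
on the number of these points but not on their position. The conductor,
however, consists of the series of order at least $2k-2$ whose part of degree
$2k-2$ vanishes on $P_\tau$. A product of two forms vanishes on $P_\tau$ when
their zero sets cover it. Annihilators modulo the conductor therefore detect
the subsets of $P_\tau$ which lie on curves of low degree, and so do the local
minima of $w$.
\end{block}

\begin{rem}
\begin{enumerate}[(i)]
\item
Any $k$ distinct points of $\PP^2$ form a configuration with $r=1$, after a
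linear change of coordinates and for suitable $a_i$. Part III thus applies to
every finite planar set of at least three points.
\item
The idea of transferring projective plane geometry to a surface singularity by
one blow-up is that of Luengo's superisolated singularities \cite{Lue}. For
these, superabundances enter the Jordan form of the monodromy, by work of Artal
Bartolo \cite{Art} which builds on Zariski's \cite{Zar}. Those superabundances
are topological invariants, whereas ours vary in a topologically trivial
family.
\end{enumerate}
\end{rem}

\section{Local minima of the weight function} \label{s:minima}

In this section $(X,0)$ is any normal Gorenstein surface singularity with
rational homology sphere link, and $S_n=S_n(w)$. By \cite{NS}, the module
$\Han^*$ is determined by the algebra $\O/\fc$. We need an explicit form of a
small part of this fact, and we prove it directly. The relation between the
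kernel of $U$ and local minima is familiar from N\'emethi's graded roots
\cite{Nroot}.

\subsection{Closed ideals}

\begin{definition}
For a nonzero ideal $\fa\subset\O$, let $\dv\fa\in L_{\geq0}$ be the cycle with
coefficients $\min_{\varphi\in\fa}\ord_v\varphi$, and let
$\fa^\perp=\{\psi\in\O\mid\psi\fa\subset\fc\}$. We call $\fa$ \emph{closed} if
$\fa^{\perp\perp}=\fa$. If $\fa\supset\fc$, put
\[
  W(\fa)=\dim\O/\fa+\dim\O/\fa^\perp-p_g .
\]
\end{definition}

Every ideal of the form $\fa^\perp$ is closed, and every closed ideal contains
$\fc$. Since each $\ord_v$ is a valuation, we have
\begin{equation} \label{eq:perp}
  \fa\subset\F(l)\iff l\leq\dv\fa,
  \qquad\qquad \fa^\perp=\F(Z_K-\dv\fa).
\end{equation}
In particular $\dv\fa^\perp\geq Z_K-\dv\fa$, so the rectangle
\[
  D(\fa)=\{l\in L\otimes\R \mid
           \max\{0,Z_K-\dv\fa^\perp\}\leq l\leq\dv\fa\}
\]
is nonempty. The maximum is taken coefficientwise.

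\begin{definition}
A \emph{local minimum of weight $n$} is a connected component of $S_n$ which
does not meet $S_{n-1}$.
\end{definition}

\begin{thm} \label{thm:minima}
\begin{enumerate}[(i)]
\item
The map $\fa\mapsto D(\fa)$ is a bijection from closed ideals to local minima,
and $D(\fa)$ has weight $W(\fa)$.
\item
The kernel of $U$ on $\Han^0$ has a basis with one element of degree $2W(\fa)$
for each closed ideal $\fa$.
\item
The minimum of $w$ is the minimum of $W(\fa)$ over all ideals
$\fa\supset\fc$.
\end{enumerate}
\end{thm}

For $l\geq0$, write $\fa_l=\F(l)$ and $\fb_l=\F(Z_K-l)$. As $l$ increases,
$\fa_l$ shrinks and $\fb_l$ grows, and always $\fa_l\fb_l\subset\fc$. The next
lemma is the combinatorial duality property of \cite{AN}.

\begin{lemma} \label{lem:cdp}
If $l\geq0$ and $l'=l+E_v$, then $\fa_l=\fa_{l'}$ or $\fb_l=\fb_{l'}$.
\end{lemma}
\begin{proof}
Otherwise, take $\varphi\in\fa_l\setminus\fa_{l'}$ and
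$\psi\in\fb_{l'}\setminus\fb_l$. Their orders along $E_v$ are exactly $l_v$ and
$(Z_K)_v-l_v-1$. Hence $\varphi\psi\in\F(Z_K-E_v)\setminus\fc$. This
contradicts Proposition~\ref{prop:dual}, because $h^1(\O_{E_v})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minima}]
By Lemma~\ref{lem:cdp} and \eqref{eq:w}, a step along an edge of the orthant,
in either direction, changes at most one of the two ideals. The weight rises if
that ideal shrinks, falls if it grows, and stays the same if neither ideal
changes.

Let $\fa$ be closed and put $\fb=\fa^\perp$. By \eqref{eq:perp}, a lattice
point $l\geq0$ lies in $D(\fa)$ exactly when $\fa_l\supset\fa$ and
$\fb_l\supset\fb$. In that case
$\fa_l\subset\fb_l^\perp\subset\fb^\perp=\fa$, and likewise $\fb_l\subset\fb$.
So the lattice points of $D(\fa)$ are those with $(\fa_l,\fb_l)=(\fa,\fb)$, and
they have weight $W(\fa)$. A step out of $D(\fa)$ makes one of the ideals
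smaller, and so raises the weight. Hence $D(\fa)$ is a local minimum, and it
determines $\fa$.

Conversely, let $D$ be a local minimum of weight $n$. Its lattice points all
have weight $n$ and are connected by edges, so they share one pair of ideals
$(\fa,\fb)$. Take a lattice point $l\in D$. On an increasing lattice path from
$l$ to $\dv\fa$, the first ideal is constant by \eqref{eq:perp}. The weight
therefore never rises, and the path stays in $D$. Its endpoint gives
$\fb=\F(Z_K-\dv\fa)=\fa^\perp$. On a decreasing path from $l$ to
$\max\{0,Z_K-\dv\fb\}$, the second ideal is constant, so this path stays in $D$
as well. Its endpoint gives $\fa=\F(Z_K-\dv\fb)=\fb^\perp$. Thus $\fa$ is
closed and $D=D(\fa)$, which proves (i).

In degree $2n$, the kernel of $U$ consists of the locally constant functions on
$S_n$ which vanish on $S_{n-1}$. This gives (ii).

The minimum of $w$ is attained on a local minimum, so it equals $W(\fa)$ for
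some closed $\fa$. For any ideal $\fa\supset\fc$, equations \eqref{eq:w} and
\eqref{eq:perp} give $w(\dv\fa)\leq W(\fa)$. This proves (iii).
\end{proof}

\section{Construction of the family} \label{s:family}

In this section we define $f_\tau$ and prove part I of
Theorem~\ref{thm:main}. We keep the notation of Subsection~\ref{ss:results},
and we set
\[
  N=2k+1,\qquad d=2k-2,\qquad g=\prod_{i=1}^k(y-a_ix),\qquad G(t)=g(1,t).
\]

\subsection{The equations}

\begin{block}
Let $\lambda_1,\dots,\lambda_k\in\C[t]$ be the Lagrange polynomials of degree
$k-1$, so that $\lambda_i(a_j)=\delta_{ij}$. Given
$\phi_1,\dots,\phi_k\in\C[u]$ of degree at most $m-k+1$, put
\[
  \Lambda_m(\phi_1,\dots,\phi_k)=x^m\sum_{i=1}^k\lambda_i(y/x)\,\phi_i(z/x).
\]
This is a form of degree $m$. It vanishes at $o$, and its value at $(1,a_i,u)$
is $\phi_i(u)$.
\end{block}

\begin{definition} \label{def:f}
Let $\tau=(c,b,e)\in\C^{rk}\times\C\times\C$, where $c=(c_{ij})$ with
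$1\leq i\leq k$ and $1\leq j\leq r$. Put
\[
  P_\tau=\{(1:a_i:c_{ij})\}_{i,j},\qquad p_i(u)=\prod_{j=1}^r(u-c_{ij}).
\]
Let $\tilde q_i$ be the quotient of $u^N$ on division by $p_i^5$, and let
$q_i=\tilde q_i+b$. The polynomial $q_i$ has degree $N-5r>0$, and
$p_i^5q_i-u^N$ has degree at most $5r\leq N-k+1$. We may therefore set
\[
  h_0=z^N+\Lambda_N(p_1^5q_1-u^N,\dots,p_k^5q_k-u^N).
\]
Then $h_0(1,a_i,u)=p_i^5q_i$ and $h_0(0,0,1)=1$. Next, let
\[
  B_i(u)=\frac{1}{G'(a_i)}\,\frac{\partial h_0}{\partial y}(1,a_i,u),
\]
and let $\rho_i$ be the remainder of $B_i^2/4$ on division by $p_i^3$. Its
degree is less than $3r\leq k+2$, so we may set
$h_1=\Lambda_{N+1}(\rho_1,\dots,\rho_k)$. Finally,
\[
  f_\tau=g^2+h_0+h_1+e\,x^{N+2}.
\]
Since the $p_i$ are monic, the coefficients of $f_\tau$ are polynomials in
$\tau$.
\end{definition}

\subsection{The first blow-up}

\begin{block}
Let $X'$ be the strict transform of $X_\tau$ under the blow-up of the origin in
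$\C^3$. It meets the exceptional plane in the set $C$. The chart
$(x,y,z)=(s,st,su)$ contains $C\setminus\{o\}$, and there $f_\tau=s^{2k}F$ with
\begin{equation} \label{eq:F}
  F=G(t)^2+s\,h_0(1,t,u)+s^2h_1(1,t,u)+e\,s^3 .
\end{equation}
Near $o$ we use the chart $s=z$, in which the equation of $X'$ has the same
shape.
\end{block}

\begin{lemma} \label{lem:blowup}
There is a Zariski open set $T\subset\C^{rk+2}$, mapped by $\tau\mapsto P_\tau$
onto the set of configurations, with the following property. For $\tau\in T$,
the singular points of $X'$ on $C$ are the points of $P_\tau$, which have type
$E_{13}$, and $k(N-5r)$ points of type $A_1$.
\end{lemma}
\begin{proof}
First require that every $p_iq_i$ has only simple roots. This is an open
condition, and it makes $P_\tau$ a configuration. If $c$ defines a
configuration, the condition holds for all but finitely many $b$. Indeed, $-b$
only has to avoid the critical values of the $\tilde q_i$ and the numbers
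$\tilde q_i(c_{ij})$.

On $C$ we have $\partial F/\partial s=h_0$. So $X'$ is smooth at the points of
$C$ where $h_0\neq0$, and this includes $o$. Each remaining point has the form
$(1:a_i:u_0)$, with $u_0$ a root of $p_iq_i$. There we use the local
coordinates $s$, $\eta=G(t)$ and $\xi=u-u_0$.

If $u_0$ is a root of $q_i$, the quadratic part of $F$ is
$\eta^2+s(\alpha\xi+\alpha'\eta+\alpha''s)$ with $\alpha\neq0$. It is
nondegenerate, so the point has type $A_1$.

Now let $u_0=c_{ij}$. By Definition~\ref{def:f},
\[
  h_0\equiv p_i^5q_i+\eta B_i \pmod{\eta^2},\qquad
  h_1\equiv B_i^2/4 \pmod{\eta,\ \xi^3}.
\]
Replace the coordinate $\eta$ by $\zeta=\eta+sB_i(u)/2$. Then
\[
  F=\zeta^2+s\,p_i^5q_i+e\,s^3+\Theta,\qquad
  \Theta\in(s\eta^2,\ s^2\eta,\ s^2\xi^3),
\]
and $\Theta$ does not involve $e$. Give $\zeta,s,\xi$ the weights $15,10,4$.
The function $\eta=\zeta-sB_i/2$ is a constant multiple of $s$ plus terms of
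weight greater than $10$. Hence $\Theta$ is $\theta_{ij}s^3$ plus terms of
weight greater than $30$, where $\theta_{ij}$ is a polynomial in $(c,b)$. Up to
terms of weight greater than $30$, we obtain
\[
  F=\zeta^2+\alpha s\xi^5+(e+\theta_{ij})s^3,\qquad\alpha\neq0 .
\]
By \ref{bl:E13}, the point has type $E_{13}$ if $e+\theta_{ij}\neq0$. We define
$T$ by adding these inequalities to the first requirement. For given $(c,b)$,
they exclude finitely many values of $e$.
\end{proof}

From now on $\tau\in T$, and we write $X=X_\tau$ and $P=P_\tau$. By the lemma,
$X'$ has finitely many singular points near $C$. So $X'$ is normal there, and
$(X,0)$ is an isolated singularity.

\subsection{The conductor}

\begin{definition}
For $0\leq j\leq d$ and $Q\subset P$, define an ideal of $\C\{x,y,z\}$ by
\[
  J(j,Q)=\{\varphi\in\fm^j \mid \varphi_j \text{ vanishes on } Q\}.
\]
It contains $\fm^{j+1}$, and hence $f_\tau$, so we also regard it as an ideal
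of $\O$. Its codimension is
\begin{equation} \label{eq:codim}
  \dim\O/J(j,Q)=\binom{j+2}{3}+H_Q(j).
\end{equation}
\end{definition}

\begin{prop} \label{prop:cond}
We have $\fc=J(d,P)$ and $p_g=\binom{2k}{3}+rk$.
\end{prop}
\begin{proof}
Take for $\omega$ the residue of $dx\wedge dy\wedge dz/f_\tau$. In each chart
the Jacobian of the blow-up is $\pm s^2$, and $f_\tau=s^{2k}F$. Therefore
$\omega=s^{-d}\omega'$, where $\omega'$ generates the dualizing sheaf of $X'$.
It follows that $\varphi\in\fc$ if and only if $\varphi/s^d$ is holomorphic on
$X'$ and lies in the conductor of each singular point of $X'$. That conductor
is the unit ideal at an $A_1$ point and the maximal ideal at an $E_{13}$ point.

Suppose that $\varphi\in\C\{x,y,z\}$ has order $j<d$, and write
$\varphi=s^j\Phi$. If $\varphi/s^d$ were holomorphic on $X'$, then $\Phi$ would
lie in the ideal $(s,F)=(s,G^2)$ at every point of $C\setminus\{o\}$. Setting
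$s=0$, we would find that $g^2$ divides $\varphi_j$. This is impossible because
$j<2k$.

If $\varphi\in\fm^d$, then $\varphi/s^d$ is holomorphic in each chart, and it
vanishes at a point of $P$ exactly when $\varphi_d$ does. Hence $\fc=J(d,P)$.

For $p\in P\cap C_i$, take the $k-1$ lines $C_{i'}$ with $i'\neq i$, together
with the $r-1$ lines $z=c_{ij}x$ which miss $p$. Their union contains
$P\setminus\{p\}$ but not $p$, and its degree is $k+r-2\leq d$. So
$H_P(d)=rk$, and \eqref{eq:codim} gives the value of $p_g$.
\end{proof}

\subsection{The link and the Milnor numbers}

\begin{block} \label{bl:Z}
Choose a good resolution $\X\to X$ which factors through $X'$. Let
$\Sigma\subset C$ be the finite set over which $\X\to X'$ is not an
isomorphism. For $p\in\Sigma$, let $E_p$ be the fiber over $p$, and let $Z_p$
be the cycle $Z_K$ of the resulting resolution of $(X',p)$. Let $Z$ be the
pullback to $\X$ of the exceptional plane. Then $\fm\O_{\X}=\O_{\X}(-Z)$, so
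$-Z^2$ is the multiplicity. Together with $\omega=s^{-d}\omega'$, this gives
\begin{equation} \label{eq:ZK}
  Z_K=dZ+\sum_{p\in\Sigma}Z_p,\qquad Z^2=-2k,\qquad (Z,Z_p)=0 .
\end{equation}
\end{block}

\begin{thm} \label{thm:equi}
Part I of Theorem~\ref{thm:main} holds.
\end{thm}
\begin{proof}
The multiplicity is $\deg g^2=2k$, and $p_g$ is given by
Proposition~\ref{prop:cond}.

The map $E\to C$ collapses each connected curve $E_p$ to a point, so the
sequence
\[
  H^1(C,\Q)\to H^1(E,\Q)\to\bigoplus_{p\in\Sigma}H^1(E_p,\Q)
\]
is exact. The curve $C$ is a wedge of $k$ spheres. Each $E_p$ is a tree of
rational curves, since $(X',p)$ is smooth or of type $A_1$ or $E_{13}$. Hence
$b_1(E)=0$, and the link is a rational homology sphere.

We have
$\chi_{\mathrm{top}}(E)=k+1+\sum_p(\chi_{\mathrm{top}}(E_p)-1)$, and
$Z_K^2=-2kd^2+\sum_pZ_p^2$ by \eqref{eq:ZK}. Applying
Proposition~\ref{prop:laufer} to $(X,0)$ and to each $(X',p)$, we get
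\[
\begin{split}
  \mu&=12p_g-2kd^2+k+\sum_{p\in\Sigma}\big(\mu(X',p)-12p_g(X',p)\big)\\
     &=12\binom{2k}{3}+12rk-2kd^2+k+rk+k(N-5r)\\
     &=8k^3-6k^2+2k+8rk .
\end{split}
\]

A general line in $\PP^2$ meets $C$ in $k$ distinct points at which
$h_0\neq0$. By \eqref{eq:F}, the strict transform of the corresponding plane
section of $X$ is smooth at these points and simply tangent to the exceptional
line. So the section consists of $k$ ordinary cusps with distinct tangents, and
its Milnor number is $4k^2-3k+1$. Thus $\mu^*$ does not depend on $\tau$.
\end{proof}

\begin{rem} \label{rem:link}
Any two points of $T$ lie on a complex line, and $T$ contains all but finitely
many points of this line. By Proposition~\ref{prop:teissier}, all the germs
$X_\tau$ have the same oriented link.
\end{rem}

\section{The lattice cohomology of the family} \label{s:compute}

In this section we apply Theorem~\ref{thm:minima} to $X=X_\tau$. Ideals of $\O$
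which contain $\fc$ are identified with ideals of $\C\{x,y,z\}$ which contain
$J(d,P)$.

\subsection{Annihilators}

\begin{definition}
The \emph{type} of an ideal $\fa\supset\fc$ is the pair $(j,Q)$, where $j$ is
the least order of an element of $\fa$, and $Q$ is the set of points of $P$ at
which $\varphi_j$ vanishes for every $\varphi\in\fa$.
\end{definition}

We have $j\leq d$, since $x^{k-2}g\in\fc$, and $\fa\subset J(j,Q)$. If $Q$ is a
$j$-flat, then $J(j,Q)$ has type $(j,Q)$.

\begin{lemma} \label{lem:perp}
If $\fa$ has type $(j,Q)$, then $\fa^\perp=J(d-j,P\setminus Q)$.
\end{lemma}
\begin{proof}
Since $\fc\subset\fm^d$ and $\fa$ contains an element of order $j$, we have
$\fa^\perp\subset\fm^{d-j}$. For $\psi\in\fm^{d-j}$ and $\varphi\in\fa$, the
product lies in $\fm^d$, and $(\psi\varphi)_d=\psi_{d-j}\varphi_j$. This form
vanishes on $P$ for every $\varphi\in\fa$ if and only if $\psi_{d-j}$ vanishes
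on $P\setminus Q$.
\end{proof}

\begin{lemma} \label{lem:W}
The number $W(j,Q)=\dim\O/J(j,Q)+\dim\O/J(d-j,P\setminus Q)-p_g$ is given by
\[
  W(j,Q)=-k(k-1)^2+k(k-1-j)^2-\sigma_j(Q)-\sigma_{d-j}(P\setminus Q).
\]
\end{lemma}
\begin{proof}
Put $i=k-1-j$. Then
\[
  \binom{j+2}{3}+\binom{d-j+2}{3}=\frac{(k-i)^3+(k+i)^3-2k}{6}
   =\frac{k^3-k}{3}+ki^2,
\]
and $(k^3-k)/3-\binom{2k}{3}=-k(k-1)^2$. Now use \eqref{eq:codim} and
$p_g=\binom{2k}{3}+|Q|+|P\setminus Q|$.
\end{proof}

\subsection{The lowest degree}

\begin{thm} \label{thm:min}
Part II of Theorem~\ref{thm:main} holds.
\end{thm}

We prove two lemmas first.

\begin{lemma} \label{lem:minw}
We have $\min w=-k(k-1)^2-\sigma_{k-1}(P)$.
\end{lemma}
\begin{proof}
The ideal $\fm^{k-1}$ has type $(k-1,\emptyset)$. By Lemmas~\ref{lem:perp} and
\ref{lem:W}, the right hand side equals $W(\fm^{k-1})$. Any ideal
$\fa\supset\fc$ of type $(j,Q)$ satisfies $W(\fa)\geq W(j,Q)$. By
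Theorem~\ref{thm:minima}(iii), it remains to bound $W(j,Q)$ from below. Since
$W(j,Q)=W(d-j,P\setminus Q)$, we may assume that $i=k-1-j\geq0$.

Multiplication by $x^i$ embeds the forms of degree $j$ which vanish on $Q$ into
those of degree $k-1$. Hence
$H_Q(k-1)-H_Q(j)\leq\dim R_{k-1}-\dim R_j\leq ki$, that is,
\[
  \sigma_j(Q)\leq\sigma_{k-1}(Q)+ki .
\]
As $x$ has no zero on $P$, the Hilbert function of $P\setminus Q$ is
nondecreasing, so $\sigma_{d-j}(P\setminus Q)\leq\sigma_{k-1}(P\setminus Q)$.
Also $H_P\leq H_Q+H_{P\setminus Q}$, which gives
$\sigma_{k-1}(Q)+\sigma_{k-1}(P\setminus Q)\leq\sigma_{k-1}(P)$. Substituting
these three inequalities in Lemma~\ref{lem:W}, we find
\[
  W(j,Q)\geq-k(k-1)^2-\sigma_{k-1}(P)+ki(i-1),
\]
and the last term is nonnegative.
\end{proof}

\begin{lemma} \label{lem:values}
Each of the numbers $0,1,\dots,\binom r2$ is $\sigma_{k-1}(P)$ for some
configuration $P$.
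\end{lemma}
\begin{proof}
Let $P'$ be the configuration with $c_{ij}=j$. It lies on the curve
$\prod_{j=1}^r(z-jx)=0$, so
\[
  H_{P'}(k-1)\leq\dim R_{k-1}-\dim R_{k-1-r}=rk-\binom r2 .
\]
Thus $\sigma_{k-1}(P')\geq\binom r2$.

Let $P''$ be the configuration with $c_{ij}=r+j$ for $i\leq\lceil k/2\rceil$
and $c_{ij}=2r+j$ for the other $i$. It lies on the $2r$ lines $z=mx$,
$r<m\leq3r$, with at most $\lceil k/2\rceil$ points on each. Given $p\in P''$,
take the $2r-1$ of these lines which miss $p$. Add the lines $C_i$ through the
points of $P''\setminus\{p\}$ which are not yet covered. The union contains
$P''\setminus\{p\}$ but not $p$. Its degree is at most
$2r-2+\lceil k/2\rceil$, and this is at most $k-1$ because $k\geq4r-2$. Hence
$\sigma_{k-1}(P'')=0$.

The sets $P'$ and $P''$ are disjoint. We can therefore pass from one to the
other through configurations, moving one point at a time. Each move changes
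$\sigma_{k-1}$ by at most one, so every intermediate value occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The vanishing of $\sigma_{k-1}(P_\tau)$ means that a matrix with entries
polynomial in $\tau$ has rank $rk$, its largest possible value. This is a
Zariski open condition. Together with Lemma~\ref{lem:values}, this proves the
claims about $\sigma_{k-1}$.

Take $\tau$ with $\sigma_{k-1}(P_\tau)=0$. By \eqref{eq:defect} and
Lemma~\ref{lem:minw}, we have $\min\chi\geq-k(k-1)^2$. On the other hand,
\eqref{eq:ZK} gives
\[
  \chi\big((k-1)Z\big)=-\tfrac12(k-1)(k-1-d)Z^2=-k(k-1)^2 .
\]
So $\min\chi=-k(k-1)^2$ for this $\tau$. By \ref{bl:two} and
Remark~\ref{rem:link}, the same holds for every $\tau\in T$. The formula for
$\min w$ is now Lemma~\ref{lem:minw}.
\end{proof}

\subsection{Case: One point on each line}

In this subsection $r=1$, so that $|P|=k$.

\begin{lemma} \label{lem:high}
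If $j\geq k-1$, then every $Q\subset P$ is a $j$-flat, and $\sigma_j(Q)=0$.
\end{lemma}
\begin{proof}
A proper subset $Q$ is cut out on $P$ by the at most $k-1$ lines $C_i$ which
meet it. Multiplying their equation by a power of $x$ gives a form of degree
$j$. The cases $|Q|=k-1$ show that the points of $P$ impose independent
conditions on $R_j$. The set $P$ is a $j$-flat because $\dim R_j>k$.
\end{proof}

\begin{lemma} \label{lem:closed}
The closed ideals are the ideals $J(j,Q)$, $0\leq j\leq d$, for which $Q$ is a
$j$-flat and $P\setminus Q$ is a $(d-j)$-flat. Different pairs $(j,Q)$ of this
kind give different ideals, and $W(J(j,Q))=W(j,Q)$.
\end{lemma}
\begin{proof}
For such a pair, the ideals $J(j,Q)$ and $J(d-j,P\setminus Q)$ have types
$(j,Q)$ and $(d-j,P\setminus Q)$. By Lemma~\ref{lem:perp}, they are exchanged
by $\perp$. So $J(j,Q)$ is closed, it determines $(j,Q)$, and it has the stated
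weight.

Conversely, let $\fa$ be closed of type $(j,Q)$. If $j\leq k-1$, then
$P\setminus Q$ is a $(d-j)$-flat by Lemma~\ref{lem:high}. So $\fa^\perp$ has
type $(d-j,P\setminus Q)$, and $\fa=\fa^{\perp\perp}=J(j,Q)$. The set $Q$ is a
$j$-flat, cut out by $\varphi_j$ for a general $\varphi\in\fa$. If $j\geq k$,
then $\fa^\perp\supset\fm^{d-j+1}\supset\fm^{k-1}$, so the first case applies
to $\fa^\perp$. Our list is stable under $\perp$, and hence it contains $\fa$.
\end{proof}

\begin{thm} \label{thm:ker}
Part III of Theorem~\ref{thm:main} holds.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:minima}(ii), we have to count the pairs in
Lemma~\ref{lem:closed} by weight. We use Lemmas~\ref{lem:W} and \ref{lem:high}.
For $j=k-1$, all $2^k$ subsets occur, each with weight $\min\chi$. For
$j\leq k-2$, the only condition is that $Q$ be a $j$-flat, and the weight is
$\min\chi+k(k-1-j)^2-\sigma_j(Q)$. The involution
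$(j,Q)\mapsto(d-j,P\setminus Q)$ preserves the weight and matches these pairs
with those for which $j\geq k$. This gives the basis.

Since $0\leq\sigma_j(Q)<k$, the number $k(k-1-j)^2-\sigma_j(Q)$ is positive for
$j\leq k-2$, and it determines both $j$ and $\sigma_j(Q)$. For $m\geq3$, the
$1$-flats with $\sigma_1(Q)=m-2$ correspond to the lines through exactly $m$
points of $P$. Their number is thus half the rank of one graded piece of the
kernel of $U$.
\end{proof}

\subsection{One parameter families} \label{ss:cor}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:equi} and Proposition~\ref{prop:teissier}, the restriction
of $(X_\tau)$ to any disc in $T$ is Whitney equisingular and has constant
$p_g$.

For (i), choose $r$ with $\binom r2\geq m$, and let $k=5r-2$. Take
$\tau_0,\tau_1\in T$ at which $\sigma_{k-1}$ equals $m$ and $0$, respectively.
On the line through these points, $\sigma_{k-1}$ vanishes outside a finite set.
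A small disc around $\tau_0$ in this line gives the family, by
Theorem~\ref{thm:min}. On the central fiber, there are $m$ integers $n$ for
which $S_n(w)$ is nonempty and $S_n(\chi)$ is empty. The groups
$H^0(S_n(w),\Z)$ for these $n$ lie in the kernel of the comparison map.

For (ii), let $k=3$, $r=1$ and $(a_1,a_2,a_3)=(-1,0,1)$. Take
$c=(0,\varepsilon,0)$ and $b=e=1$. For $\varepsilon=0$ we have $p_i=u$,
$q_i=u^2+1$ and $h_0=z^7+x^2z^5$, while $B_i$, $h_1$ and $\theta_{i1}$ vanish.
So this parameter lies in $T$ and gives the stated equation. The parameters
with small $\varepsilon$ then lie in $T$ as well.

The points $(1:-1:0)$, $(1:0:\varepsilon)$ and $(1:1:0)$ are collinear only for
$\varepsilon=0$. The only $0$-flat is the empty set. For $\varepsilon=0$ there
are five $1$-flats: the empty set, the three single points, and $P$. For
$\varepsilon\neq0$ the $1$-flats are the seven proper subsets. By
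Theorem~\ref{thm:ker}, the ranks are $8+2(1+5)=20$ and $8+2(1+7)=24$.
\end{proof}

\section{A Newton nondegenerate example} \label{s:newton}

In this section $(X,0)$ is defined by $f=z^3+x^4y^4+x^{13}+y^{13}$, and we
prove Theorem~\ref{thm:newton}. We use Oka's toric resolution \cite{Oka} and
the formula of Merle and Teissier for $Z_K$ \cite{MT}. Both are reviewed in
\cite[\S3]{Sig}.

\subsection{The resolution}

\begin{block} \label{bl:oka}
The Newton diagram consists of two triangles whose vertices are the exponents
of $f$, so $f$ is nondegenerate. Their primitive normal vectors are
\[
  \ell_1=(12,27,52),\qquad \ell_2=(27,12,52),
\]
and each takes the value $156$ on its triangle. The equation
$12i+27j+52m=156$ forces $3\mid m$, so it has no solution in positive integers.
The triangles therefore have no interior lattice points. Their edges are
primitive.

Let $e_1,e_2,e_3$ be the coordinate vectors. By \cite{Oka}, there is a good
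toric resolution whose exceptional curve is a tree of rational curves. It has
two nodes $E_1,E_2$, joined by a chain, and two further chains leave each node.
In particular, the link is a rational homology sphere. Every component of the
divisor of $xyz$ on $\X$ has a weight vector $\ell$, whose entries are the
orders of $x,y,z$ along it. The nodes have the vectors $\ell_1,\ell_2$.

Let $E'$ be the union of the curves in the branch at $E_1$ which contains
$E_2$, without $E_1$ itself. The components of the divisor of $xyz$ which meet
$E'$ have their weight vectors in the cones spanned by the pairs
$(\ell_1,\ell_2)$, $(\ell_2,e_1)$ and $(\ell_2,e_3)$. The monomial $z/y$ has
weights $25,40,0,1$ for $\ell_1,\ell_2,e_1,e_3$. It is therefore holomorphic
near $E'$, and its order along $E_1$ is $25$.
\end{block}

\begin{block} \label{bl:wt}
For a power series $\psi$, let $\wt_v\psi$ be the least $\ell_v$-weight of its
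monomials, where $\ell_v$ is the weight vector of $E_v$. Inside the
corresponding torus orbit, $E_2$ is cut out by the irreducible polynomial
$z^3+x^4y^4+y^{13}$ of weight $156$. Thus $\ord_2\psi$ exceeds $\wt_2\psi$ only
if this polynomial divides the initial form of $\psi$. In particular,
\begin{equation} \label{eq:ord}
  \wt_2\psi<156\quad\Longrightarrow\quad\ord_2\psi=\wt_2\psi .
\end{equation}
By \cite{MT,Oka}, the coefficient of $E_v$ in $Z_K$ is
$\wt_vf-\wt_v(xyz)+1$. At the two nodes this is $66$. The entries of each
$\ell_v$ are positive, and
\[
  (3,3,1)=\tfrac23(4,4,0)+\tfrac13(0,0,3)+\tfrac13(1,1,0).
\]
So $\wt_v(x^3y^3z)>\wt_vf$ for all $v$, which means that $x^2y^2\in\fc$.
\end{block}

\subsection{The kernel of the comparison map}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
The ideal $\fa=(x^2)^{\perp\perp}$ is closed. We have $x^2\in\fa$, and
$y^2\in\fa^\perp$ by \ref{bl:wt}. Every lattice point $l\in D(\fa)$ therefore
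satisfies
\[
  l_1\leq\ord_1x^2=24,\qquad l_2\geq66-\ord_2y^2=42 .
\]
We claim that $\chi(l)>w(l)$ for all these $l$.

By \ref{bl:oka}, the function $z/y$ defines a section of $\O_l$ on a small
neighbourhood $V$ of $E'$. The only exceptional curve which meets
$V\setminus E'$ is $E_1$. Since $25\geq l_1$, the section is zero on
$V\setminus E'$. It thus extends by zero to an element of $H^0(\O_l)$.

Suppose that this element is the image of a power series $\varphi$. Then
$\ord_2(\varphi-z/y)\geq42$, so $\ord_2(y\varphi-z)\geq54$. But the series
$y\varphi-z$ contains the monomial $z$, so $\wt_2(y\varphi-z)\leq52$. This
contradicts \eqref{eq:ord}, and the claim follows from \eqref{eq:defect}.

Put $n=W(\fa)$. By Theorem~\ref{thm:minima}, the rectangle $D(\fa)$ is a
connected component of $S_n(w)$, and $w=n$ at its lattice points. By the claim,
it does not meet $S_n(\chi)$. Its indicator function is therefore a nonzero
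element of $\Han^0$ which maps to zero in $\Htop^0$.
\end{proof}

\end{document}
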